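\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Growth of Gauss curvature flow translators]{A short proof of the growth rate of translators for sub-affine-critical Gauss curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

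\begin{abstract}
Choi, Choi and Kim proved that every weak translator of the $\alpha$-Gauss curvature flow in $\R^3$, $0<\alpha<1/4$, is the graph of a smooth strictly convex entire function of growth $|x|^{1/(1-2\alpha)}$, with constants depending only on $\alpha$. We give a short proof. It rests on one differential inequality, obtained from two integrations by parts and the Cauchy--Schwarz inequality, and it uses no theory of degenerate Monge--Amp\`ere equations. It also removes the doubling hypothesis from their theorem on right-hand sides of polynomial growth.
\end{abstract}

\maketitle

\section{Introduction}

Under the $\alpha$-Gauss curvature flow ($\alpha$-GCF), a convex surface in $\R^3$ moves with velocity $-K^\alpha\nu$, where $K$ is its Gauss curvature and $\nu=(\nu_1,\nu_2,\nu_3)$ is its outer unit normal. A \emph{translator} is a complete convex surface
\begin{equation}\label{eq-graph}
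\Sigma=\p\{(x,x_3)\in\Omega\times\R : x_3>u(x)\}
\end{equation}
on which $K^\alpha=-\nu_3$, so that the flow moves it upward with unit speed. Here $u$ is a convex function on an open convex set $\Omega\subset\R^2$. For smooth $u$ the condition reads
\[
\det D^2u=(1+|Du|^2)^{2-\frac1{2\alpha}}.
\]
The flow is affine invariant when $\alpha=1/4$. Below this power, translators are the expected models of singularities, and since they arise as limits one wants to allow weak solutions. The purpose of this paper is to give a simple proof of the following theorem of B.~Choi, K.~Choi and S.~Kim \cite[Theorem 1.1]{CCK}.

\begin{theorem}[Growth rate]\label{thm-translator}
Let $\alpha\in(0,1/4)$, and let $\Sigma$ be a translator of the $\alpha$-GCF in the geometric Alexandrov sense (Definition \ref{def-translator}). Then $\Omega=\R^2$, the function $u$ is smooth and strictly convex, and
\begin{equation}\label{eq-growth-u}
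C^{-1}\le\liminf_{|x|\to\infty}|x|^{-\frac1{1-2\alpha}}u(x)\le\limsup_{|x|\to\infty}|x|^{-\frac1{1-2\alpha}}u(x)\le C,
\end{equation}
where $C>1$ depends only on $\alpha$.
\end{theorem}

As in \cite{CCK}, we pass to the Legendre transform $u^*(y)=\sup_{x\in\Omega}\{x\cdot y-u(x)\}$. On $\Omega^*=\{u^*<\infty\}$ it solves
\begin{equation}\label{eq-dual}
\det D^2u^*=(1+|y|^2)^{\frac1{2\alpha}-2},
\end{equation}
and Theorem \ref{thm-translator} becomes a consequence of the next statement. We call a constant \emph{universal} if it depends only on $\alpha$.

\begin{theorem}\label{thm-MA}
For $\alpha\in(0,1/4)$ there are universal constants $\e\in(0,1)$ and $C>1$ such that the following holds. Let $f\ge0$ be locally integrable on $\R^2$, with
\begin{equation}\label{eq-f}
\limsup_{|x|\to\infty}\big||x|^{4-\frac1\alpha}f(x)-1\big|\le\e.
\end{equation}
Let $v$ be an Alexandrov solution to $\det D^2v=f$ on an open convex set $\cO\subset\R^2$, and suppose that $S_t=\{x\in\cO:v(x)\le t\}$ is compact for every $t$. Then $\cO=\R^2$ and
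\begin{equation}\label{eq-growth-v}
C^{-1}\le\liminf_{|x|\to\infty}|x|^{-\frac1{2\alpha}}v(x)\le\limsup_{|x|\to\infty}|x|^{-\frac1{2\alpha}}v(x)\le C.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{CCK} the measure $f\,dx$ is also assumed to be doubling, and $\e$ and $C$ depend on its doubling constant.
\end{remark}

The proof is quantitative. We measure the eccentricity of a convex body $S\subset\R^2$ by $\ecc(S)=(\diam S)^2/|S|$, which is at least $1$.

\begin{corollary}\label{cor-ecc}
Let $f$ and $v$ be as in Theorem \ref{thm-MA}, with $v(0)=0$ and $0\in\p v(0)$. There are universal constants $C,\kappa>0$, and a level $l_0$ depending only on $f$ and $\alpha$, such that
\[
\ecc(S_l)\le C\big(1+(l'/l)^\kappa\ecc(S_{l'})\big)\qquad\text{for all } l\ge l'\ge l_0.
\]
\end{corollary}

This contains \cite[Corollary 1.4]{CCK}. Indeed, the quantity $|A_l|^2$ used there is comparable to $\ecc(S_l)$, and all sub-level sets of an entire convex function are bounded once $S_{l'}$ is.

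The difficulty in these results is to keep $S_t$ from becoming long and thin. In \cite{CCK}, a thin sub-level set is normalized so that the equation is close to $\det D^2v=|x_1|^{\frac1\alpha-4}$, and the approximation lemmas of Daskalopoulos and Savin \cite[Section 3]{DS} for this degenerate equation are then iterated. We replace all of this by a direct computation. For smooth $v$ and large $t$, the quantity
\[
\Theta(t)=t^{4\alpha-3}\int_\cO(t-x\cdot Dv)_+\,|x|^{\frac1\alpha-4}\,dx
\]
is comparable to $\ecc(S_t)^{1-4\alpha}$. We show that $t\Theta'\le-\delta\Theta$, with a universal $\delta>0$, whenever $\Theta$ exceeds a universal threshold. Hence $\Theta$ eventually stays below that threshold. Apart from basic convex geometry, including John's lemma, the only outside result needed for Theorem \ref{thm-translator} is the classical interior regularity for smooth positive right-hand sides.

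The computation combines two known ideas. The first is the monotonicity formula of Collins and Tong \cite[Theorem 3.1]{CT} for optimal transport between homogeneous densities; a related formula for $\det D^2v=1$ was used earlier by Yuan \cite{Yuan}. When $f=|x|^{\frac1\alpha-4}$, the case $\eta=0$ of our inequality \eqref{eq-key} says that $\Theta'\le0$, which is an integrated form of their formula. Monotonicity alone bounds $\Theta$ only by a constant depending on $v$, and it leaves no room for the error permitted in \eqref{eq-f}. The second idea is the obstruction of Kazdan--Warner type produced by linear changes of variables, familiar from the work of Chou and Wang \cite{CW} on the $L_p$ Minkowski problem. For recent work on the homogeneous problem, see the uniform estimates of Rajpal \cite{Raj}, the affine normalization of Andrews and Rajpal \cite{AR}, and the moment map obstructions of Collins, Firester and Tong \cite{CFT}. What we add is a tilt of the square completed in the monotonicity formula, along the short axis of $S_t$. The obstruction then appears as a strict gain, for solutions that need not be homogeneous.

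We close with some background. Translators with $\alpha>1/2$ were treated by Urbas \cite{Urbas}, whose notion of weak solution we use. Jian and Wang \cite{JW} constructed entire translators for small powers and obtained polynomial bounds with non-sharp exponents. The sharp rate \eqref{eq-growth-u} is the starting point of the classification in \cite{CCK2}. A different, affine invariant, monotonicity formula for equations of the form $\det D^2v=F(v)$ can be found in \cite{JMSTX}.

\section{Preliminary}\label{sec-prelim}

This section fixes the two notions of weak solution and reduces the translator equation to the setting of Theorem \ref{thm-MA}.

\begin{definition}[Alexandrov solution]
A convex function $v$ on an open convex set $\cO\subset\R^2$ is an Alexandrov solution to $\det D^2v=f$ if $|\p v(V)|=\int_Vf\,dx$ for all Borel sets $V\subset\cO$. Here $\p v(V)$ is the set of all subgradients of $v$ at points of $V$.
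\end{definition}

We quote two classical facts, for which see the books \cite{Fig,Gut}. The second is needed only when $f$ is not smooth and positive, and so plays no part in Theorem \ref{thm-translator}.

\begin{theorem}\label{thm-classical}
Let $Z\subset\R^2$ be open and convex.
\begin{enumerate}[(a)]
\item If $h$ is smooth and positive on $Z$, then every Alexandrov solution to $\det D^2w=h$ on $Z$ is smooth, and $D^2w>0$.
\item If $Z$ is bounded and $0\le h\in L^1(Z)$, there is a unique Alexandrov solution $w\in C(\overline Z)$ to $\det D^2w=h$ with $w=0$ on $\p Z$. If $0\le h_k\to h$ in $L^1(Z)$, the corresponding solutions converge to $w$ uniformly.
\end{enumerate}
\end{theorem}

\begin{definition}[Translator]\label{def-translator}
For $A\subset\Sigma$, let $G(A)\subset\mathbb S^2$ be the set of outer unit normals of the planes that support $\Sigma$ at some point of $A$. The surface \eqref{eq-graph} is a translator of the $\alpha$-GCF in the geometric Alexandrov sense if
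\begin{equation}\label{eq-weak}
\cH^2(G(A))=\int_A(-\nu_3)^{\frac1\alpha}\,d\cH^2\qquad\text{for all Borel sets }A\subset\Sigma.
\end{equation}
\end{definition}

The next proposition condenses \cite[Section 2]{CCK}, and the half-strip argument in its proof comes from there.

\begin{proposition}\label{prop-dual}
Let $\Sigma$ be such a translator, with $0\in\Omega$. Then $\Omega^*$ is open, $u^*$ is an Alexandrov solution to \eqref{eq-dual} on $\Omega^*$, and every sub-level set of $u^*$ is compact.
\end{proposition}

\begin{proof}
Extend $u$ to the lower semicontinuous convex function $\R^2\to(-\infty,\infty]$ whose epigraph is bounded by $\Sigma$. Then $u^{**}=u$, and $y\in\p u(x)$ if and only if $x\in\p u^*(y)$. Let $\Omega'\subset\Omega$ be the set where $u$ is differentiable. The map $N(y)=(y,-1)/\sqrt{1+|y|^2}$ sends slopes to normals, and its Jacobian is $(1+|y|^2)^{-3/2}$.

The part of $\Sigma$ not lying over $\Omega'$ consists of an $\cH^2$-null set and a subset of $\p\Omega\times\R$, where $\nu_3=0$ a.e. By \eqref{eq-weak} its image under $G$ is null. Every interior point $y$ of $\Omega^*$ is a subgradient of $u$, so that $N(y)\in G(\Sigma)$. It follows that $Du(\Omega')$ has full measure in $\Omega^*$. Given a Borel set $V\subset\R^2$, put $U_V=\{x\in\Omega':Du(x)\in V\}$ and apply \eqref{eq-weak} to the graph over $U_V$. This gives
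\[
\int_{V\cap\Omega^*}(1+|y|^2)^{-\frac32}\,dy=\int_{U_V}(1+|Du|^2)^{\frac12-\frac1{2\alpha}}\,dx.
\]
Since $V$ is arbitrary, we may multiply both integrands by the same positive function of $y=Du$, and so
\begin{equation}\label{eq-push}
|U_V|=\int_{V\cap\Omega^*}(1+|y|^2)^{\frac1{2\alpha}-2}\,dy.
\end{equation}
The sets $\p u^*(V)$ and $U_V$ differ by a subset of the null set $\overline\Omega\setminus\Omega'$. Hence $u^*$ solves \eqref{eq-dual} in the interior of $\Omega^*$.

Fix $r>0$ with $\overline{B_{2r}}\subset\Omega$. Suppose that $\Omega^*$ contains one of its boundary points $y_0$, and let $\omega$ be an outer unit normal to $\Omega^*$ at $y_0$. The function
\[
u(x)-y_0\cdot x=\sup_{y\in\Omega^*}\{(y-y_0)\cdot x-u^*(y)\}
\]
is at least $-u^*(y_0)$ and is nonincreasing in the direction $\omega$. It is therefore bounded on the half-strip $B_{2r}+[0,\infty)\omega$. By convexity, $Du$ is bounded on $B_r+[0,\infty)\omega$. Thus $|U_V|=\infty$ for some disc $V$, contrary to \eqref{eq-push}. So $\Omega^*$ is open.

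Finally, $u^*$ is lower semicontinuous on $\R^2$ and $u^*(y)\ge r|y|-\sup_{B_r}u$, so its sub-level sets are compact.
\end{proof}

\section{Eccentricity and global structure}\label{sec-growth}

Throughout this section we set
\[
\beta=\frac1\alpha-4>0,\qquad g(x)=|x|^\beta,\qquad q=1+\frac\beta2,\qquad\text{so that}\quad 1+q=\frac1{2\alpha}.
\]
The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve only universal constants. We consider an Alexandrov solution $v$ to $\det D^2v=f$ on an open convex set $\cO$ containing the origin, with $v(0)=0$, and we write $S_t=\{x\in\cO:v(x)\le t\}$. The polar of a set $S$ is $S^\circ=\{y:x\cdot y\le1\text{ for all }x\in S\}$.

\begin{definition}
A level $t>0$ is \emph{admissible} if $S_t$ is compact, $v\ge-t$ on $\cO$, and
\[
\int_{S_t}|f-g|\,dx\le\e_0\int_{S_t}g\,dx.
\]
\end{definition}

Here $\e_0\in(0,1)$ is a small universal constant. It will be fixed at the end of the proof of Lemma \ref{lem-key}, and the constants appearing before that point do not depend on it.

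Our first lemma is Caffarelli's description of the shape of sections \cite{Caf}; compare \cite[Theorem 3.4]{CCK}. We include the proof because $f\,dx$ need not be doubling.

\begin{lemma}\label{lem-shape}
Let $t>0$ and let $S_t$ be compact. Then
\begin{equation}\label{eq-alex}
t^2\lesssim|S_t|\int_{S_t}f\,dx.
\end{equation}
If $t$ is admissible and $\e_0$ is small enough, then after a rotation there is an ellipse $E=\{x_1^2/a^2+x_2^2/b^2\le1\}$, with $a\ge b>0$, such that
\begin{equation}\label{eq-shape}
cE\subset S_t\subset4E\qquad\text{and}\qquad t\asymp a^qb,
\end{equation}
where $c>0$ is universal. In particular, $\ecc(S_t)\asymp a/b$ and $\int_{S_t}g\,dx\asymp a^{1+\beta}b$.
\end{lemma}

\begin{proof}
By John's lemma, after a rotation we have $z+E\subset S_t\subset z+2E$ for some point $z$ and some $E$ as above. Since $0\in S_t$, we get $z\in2E$ and $S_t\subset4E$. If $y\in tS_t^\circ$, then $v(x)-x\cdot y$ is nonnegative on $\p S_t$ and vanishes at $0$, so it attains its minimum over $S_t$ at an interior point. Thus $tS_t^\circ\subset\p v(S_t)$, and
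\begin{equation}\label{eq-lower}
\tfrac1{16}t^2|E^\circ|\le t^2|S_t^\circ|\le\int_{S_t}f\,dx.
\end{equation}
Since $|E^\circ|=\pi/(ab)\ge\pi^2/|S_t|$, this proves \eqref{eq-alex}.

Now let $t$ be admissible and put $F=z+\frac12E$. We have
\[
a^{1+\beta}b\lesssim\int_F|x_1|^\beta\,dx\le\int_Fg\,dx\le\int_{S_t}g\,dx\lesssim a^{1+\beta}b.
\]
For small $\e_0$ it follows that $\int_Ff\asymp\int_{S_t}f\asymp a^{1+\beta}b$. If $x\in F$, $y\in\p v(x)$ and $w\in\frac12E$, then $y\cdot w\le v(x+w)-v(x)\le2t$. Hence $\p v(F)\subset4tE^\circ$, and
\[
\int_{S_t}f\,dx\lesssim\int_Ff\,dx\le16t^2|E^\circ|.
\]
So the three terms in \eqref{eq-lower} are comparable. This gives $t^2\asymp a^{2+\beta}b^2$ and $|S_t^\circ|\lesssim|E^\circ|$. A convex set that contains $\frac14E^\circ$ and has area $\lesssim|E^\circ|$ lies in a universal multiple of $E^\circ$, as one sees by mapping $E^\circ$ linearly to a disc. Taking polars, we obtain $cE\subset S_t$.
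\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem-key}
Suppose that $v$ is smooth and $D^2v>0$, and define
\[
J(t)=\int_\cO(t-x\cdot Dv)_+\,g\,dx,\qquad\Theta(t)=t^{4\alpha-3}J(t).
\]
There are universal constants $\e_0,\delta,M>0$ such that at every admissible level $t$:
\begin{enumerate}[(a)]
\item $\Theta(t)\asymp\ecc(S_t)^{1-4\alpha}$;
\item if $\ecc(S_t)\ge M$, then $t\Theta'(t)\le-\delta\Theta(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the coordinates of Lemma \ref{lem-shape} and write
\[
y=Dv(x),\qquad H=D^2v(x),\qquad s=x\cdot y,\qquad W=\{x\in\cO:s<t\}.
\]
Convexity and $v(0)=0$ give $s\ge v\ge-t$. So $W\subset S_t$, and the Lipschitz function $(t-s)_+$ has compact support in $\cO$. The set $\{s=t\}$ is null, because $x\cdot Ds=s+x\cdot Hx>0$ on it. Hence $J$ is $C^1$, with $J'(t)=\int_Wg\,dx$.

\smallskip
(a) We have $t-s\le2t$ everywhere. For $x\in\frac14S_t$ we have $3s\le v(4x)-v(x)\le2t$, so that $t-s\ge t/3$. Therefore
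\begin{equation}\label{eq-J}
J\asymp t\int_{S_t}g\,dx\asymp t\,a^{1+\beta}b.
\end{equation}
Since $t\asymp a^qb$ and $1+\beta-(2-4\alpha)q=1-4\alpha$, we get $\Theta\asymp(a/b)^{1-4\alpha}$.

\smallskip
(b) We begin with some size estimates. For $x\in W$ and $x'\in S_t$ we have $x'\cdot y\le v(x')-v(x)+s\le3t$. By \eqref{eq-shape}, then,
\begin{equation}\label{eq-box}
|x_1|\lesssim a,\qquad|x_2|\lesssim b,\qquad|y_1|\lesssim t/a,\qquad|y_2|\lesssim t/b\qquad\text{on }W.
\end{equation}
In particular $|x_iy_i|\lesssim t$ on $W$. By \eqref{eq-J} and admissibility,
\begin{equation}\label{eq-error}
t\int_W|f-g|\,dx\lesssim\e_0J.
\end{equation}
On each line parallel to the $x_i$-axis, $y_i$ is increasing with derivative $H_{ii}$. Thus \eqref{eq-box} gives $\int_WH_{22}\lesssim at/b$ and $\int_WH_{11}\lesssim bt/a$. Since $(H^{-1})_{22}f=H_{11}$, we obtain
\begin{equation}\label{eq-second}
\int_Wx_2^2H_{22}\,g\,dx+\int_Wy_2^2(H^{-1})_{22}\,f\,dx\lesssim t\,a^{1+\beta}b+\frac{t^3}{ab}\lesssim J.
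\end{equation}

Next we integrate by parts. For $i=1,2$, with no summation, let
\[
I_i=\int_Wx_iy_i\,g\,dx,\qquad J_i=\int_W(t-s)\frac{x_i^2}{|x|^2}\,g\,dx.
\]
Then $J_1+J_2=J$, and $I:=I_1+I_2=tJ'-J$. We have $\p s/\p x_i=y_i+(Hx)_i$, so the identity $\int\p_{x_i}\big[(t-s)_+x_ig\big]dx=0$ reads
\begin{equation}\label{eq-id-x}
\int_Wx_i(Hx)_i\,g\,dx=J+\beta J_i-I_i.
\end{equation}
The map $x\mapsto y$ is a diffeomorphism onto its image, with $dy=f\,dx$ and $\p s/\p y_i=x_i+(H^{-1}y)_i$. So the identity $\int\p_{y_i}\big[(t-s)_+y_i\big]dy=0$ and \eqref{eq-error} give
\begin{equation}\label{eq-id-y}
\int_Wy_i(H^{-1}y)_i\,f\,dx=\int_W(t-s-x_iy_i)f\,dx=J-I_i+O(\e_0)J.
\end{equation}

Now take $\eta\in[0,1]$ and consider the vectors
\[
\xi=\big(x_1,\,(1+\eta)x_2\big),\qquad\zeta=\big(qy_1,\,(q-\eta)y_2\big).
\]
Since $H>0$, we have $2\,\xi\cdot\zeta\le\xi\cdot H\xi+\zeta\cdot H^{-1}\zeta$, and both terms on the right are nonnegative. Hence
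\begin{equation}\label{eq-CS}
2(\xi\cdot\zeta)\min\{f,g\}\le(\xi\cdot H\xi)\,g+(\zeta\cdot H^{-1}\zeta)\,f.
\end{equation}
We expand each term in $\eta$ and integrate over $W$. By \eqref{eq-box}--\eqref{eq-id-y} and $2+\beta=2q$,
\begin{align*}
\int_W2(\xi\cdot\zeta)\min\{f,g\}\,dx&=2qI+2\eta(q-1)I_2+O(\eta^2+\e_0)J,\\
\int_W(\xi\cdot H\xi)\,g\,dx&=2qJ-I+2\eta(J+\beta J_2-I_2)+O(\eta^2)J,\\
\int_W(\zeta\cdot H^{-1}\zeta)\,f\,dx&=q^2(2J-I)-2q\eta(J-I_2)+O(\eta^2+\e_0)J.
\end{align*}
When these are inserted in \eqref{eq-CS}, the terms containing $I_2$ cancel. Since $2(q-1)=\beta$, what remains is
\begin{equation}\label{eq-key}
(1+q)^2I\le2q(1+q)J-\beta\eta\,(J-2J_2)+C_1(\eta^2+\e_0)J,
\end{equation}
with $C_1$ universal.

Finally, $J_2$ is small when $S_t$ is thin. With $\theta=\min\{\beta,2\}$, we have $x_2^2|x|^{\beta-2}\le|x_2|^\theta|x|^{\beta-\theta}\lesssim(b/a)^\theta a^\beta$ on $W$, so that $J_2\lesssim(b/a)^\theta J$. Choose $M$ so large that $\ecc(S_t)\ge M$ implies $J_2\le J/4$. Fix $\eta>0$ with $C_1\eta\le\beta/8$, and then fix $\e_0$, small enough for Lemma \ref{lem-shape}, with $C_1\e_0\le\beta\eta/8$. Since $2q/(1+q)=2-4\alpha$, inequality \eqref{eq-key} yields
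\[
tJ'-J=I\le(2-4\alpha-\delta)J,\qquad\text{where }\delta=\frac{\beta\eta}{4(1+q)^2}.
\]
This is the assertion of (b).
\end{proof}

We now integrate this inequality and remove the smoothness assumption.

\begin{theorem}\label{thm-decay}
Let $0<l'\le l$, and suppose that $S_l$ is compact and
\begin{equation}\label{eq-start}
\inf_\cO v>-l',\qquad\int_\cO\Big(|f-g|-\frac{\e_0}2g\Big)_+dx<\frac{\e_0}2\int_{S_{l'}}g\,dx.
\end{equation}
Then every level in $[l',l]$ is admissible, and
\begin{equation}\label{eq-decay}
\ecc(S_l)\le C\big(1+(l'/l)^\kappa\ecc(S_{l'})\big)
\end{equation}
with universal constants $C,\kappa>0$.
\end{theorem}

\begin{proof}
Admissibility follows from \eqref{eq-start}, since $S_{l'}\subset S_t\subset S_l$ for $t\in[l',l]$.

Assume first that $v$ is smooth and $D^2v>0$. By Lemma \ref{lem-key}, there is a universal $\Theta_0$ such that $t\Theta'\le-\delta\Theta$ at each $t\in[l',l]$ where $\Theta\ge\Theta_0$. If $\Theta(l)>\Theta_0$, it follows that $\Theta>\Theta_0$ on all of $[l',l]$, and we may integrate over this interval. In either case
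\[
\Theta(l)\le\max\{\Theta_0,\,(l'/l)^\delta\,\Theta(l')\}.
\]
By Lemma \ref{lem-key}(a), this gives \eqref{eq-decay} with $\kappa=\delta/(1-4\alpha)$.

In general, choose $L>l$ such that $S_L$ is still compact, and let $Z=\{v<L\}$. Take smooth positive functions $f_k\to f$ in $L^1(Z)$, and solve $\det D^2w_k=f_k$ in $Z$ with $w_k=L$ on $\p Z$. By Theorem \ref{thm-classical}, the functions $v_k=w_k-w_k(0)$ are smooth in $Z$, satisfy $D^2v_k>0$, and converge to $v$ uniformly. For large $k$ their sub-level sets at heights $l'$ and $l$ are compact in $Z$, and these converge to $S_{l'}$ and $S_l$ in the Hausdorff distance. Hence the strict inequalities \eqref{eq-start} hold for $v_k$ and $f_k$ on $Z$ when $k$ is large. We apply the smooth case to $v_k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-MA}]
Take $\e=\e_0/4$. Translating the variable and adding a constant to $v$ affect neither \eqref{eq-f} nor \eqref{eq-growth-v}, so we may assume that $0\in\cO$ and $v(0)=0$. Since $S_0$ is compact, $v$ is bounded below. By \eqref{eq-f} and local integrability,
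\[
\Lambda:=\int_{\R^2}\Big(|f-g|-\frac{\e_0}2g\Big)_+dx<\infty.
\]
Let $m(t)=\int_{S_t}g\,dx$. Then $|S_t|\le\pi+m(t)$ and $\int_{S_t}f\le\Lambda+2m(t)$, so \eqref{eq-alex} gives
\begin{equation}\label{eq-mass}
t^2\lesssim\big(\pi+m(t)\big)\big(\Lambda+2m(t)\big).
\end{equation}
Thus $m(t)\to\infty$, and \eqref{eq-start} holds for some $l'$. By Theorem \ref{thm-decay}, every sufficiently large level $l$ is admissible and satisfies $\ecc(S_l)\le2C$. At these levels Lemma \ref{lem-shape} gives $a\asymp b\asymp l^{1/(1+q)}=l^{2\alpha}$. So there is a universal $C_2$ such that
\[
B_{l^{2\alpha}/C_2}\subset S_l\subset B_{C_2l^{2\alpha}}\qquad\text{for all large }l.
\]
The first inclusion shows that $\cO=\R^2$, and the two together give \eqref{eq-growth-v}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-translator}]
After a horizontal translation, which does not affect \eqref{eq-growth-u}, we have $0\in\Omega$. The right-hand side of \eqref{eq-dual} satisfies \eqref{eq-f}. By Proposition \ref{prop-dual} and Theorem \ref{thm-MA}, we have $\Omega^*=\R^2$ and
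\[
C^{-1}|y|^{\frac1{2\alpha}}-C'\le u^*(y)\le C|y|^{\frac1{2\alpha}}+C'\qquad\text{on }\R^2,
\]
with $C$ universal and $C'$ depending on $u$. The Legendre transform reverses inequalities, and the exponent conjugate to $\frac1{2\alpha}$ is $\frac1{1-2\alpha}$. Hence $u=u^{**}$ is finite on $\R^2$ and satisfies \eqref{eq-growth-u}.

By Theorem \ref{thm-classical}(a), $u^*$ is smooth with $D^2u^*>0$. Since $u^*$ grows superlinearly, $Du^*$ is a diffeomorphism of $\R^2$, and its inverse is $Du$. Therefore $u$ is smooth and $D^2u>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ecc}]
Here $v\ge0$. By \eqref{eq-mass}, there is a level $l_0>0$, depending only on $\Lambda$ and $\alpha$, such that $\frac{\e_0}2m(l')>\Lambda$ for all $l'\ge l_0$. Thus \eqref{eq-start} holds for every $l'\ge l_0$, and Theorem \ref{thm-decay} applies.
\end{proof}

\end{document}
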